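# All Regression Quantiles at the Cost of Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many procedures for quantile-regression inference depend on the whole regression-quantile process. The process contains at least order $n$ distinct fits, and the standard exact algorithm reads all $n$ observations to pass from one fit to the next. This paper removes the resulting quadratic cost. For any fixed number $d$ of regressors, the exact process on a compact range of quantiles is computed in expected time $O(n\log n)$, which is optimal among comparison-based algorithms. The regressors may be discrete and the model may be heteroskedastic or misspecified. The cost per fit is polynomial in $d$. For an arbitrary data set perturbed by Gaussian noise of size $\sigma$, one fit is extended to the entire process on $(0,1)$ in expected time $n\cdot\mathrm{poly}(d,1/\sigma,\log n)$. As an application, the variance estimator of Escanciano and Goh can be evaluated in nearly linear time with no simulation error.

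*Keywords:* Regression quantile, regression rank scores, parametric linear programming, smoothed analysis, standard error.

## 1 Introduction

Let $(x_1,y_1),\dots,(x_n,y_n)$ be observations with $y_i$ scalar and $x_i=(1,z_i^\top)^\top\in\mathbb R^d$. Write $r_i(b)=y_i-x_i^\top b$. A regression $\alpha$-quantile $\hat\beta(\alpha)$ (Koenker and Bassett 1978) is a minimizer of

$$R_\alpha(b)=\sum_{i=1}^n\rho_\alpha(r_i(b)),\qquad \rho_\alpha(u)=u(\alpha-1\{u<0\}).$$

The step function $\alpha\mapsto\hat\beta(\alpha)$ is the regression-quantile process. When $d=1$ it is the list of order statistics, and computing it amounts to sorting. For $d>1$ it underlies L-estimation (Koenker and Portnoy 1987), rank inference (Gutenbrunner and Jurečková 1992), tests of treatment heterogeneity (Koenker and Xiao 2002) and counterfactual decompositions (Machado and Mata 2005).

Our starting point is the variance estimator of Escanciano and Goh (2019). It is a Monte Carlo approximation, based on $m$ fitted quantiles, to an integral over this process. Their expansion contains a bias of order $h^2$ and a simulation error of order about $(mh)^{-1/2}$, where $h$ is a bandwidth. To bring both down to $n^{-1/2}$ takes roughly $m=n^{5/4}$ fits. It would be better to have the process itself.

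The exact process is obtained by the parametric simplex method of Koenker and d'Orey (1987, 1994). Each pivot costs order $nd$. For fixed $d$, Portnoy (1991) showed that there are $O_p(n\log n)$ pivots, which gives $O_p(n^2\log n)$ operations in total. A single fit is much cheaper (Zemel 1984; Portnoy and Koenker 1997; see also Shetiya et al. 2023). Chernozhukov, Fernández-Val and Melly (2022) regard the exact process as infeasible in large samples and instead accelerate computation on a grid, with a pass over the data at each grid point. General geometric data structures (Agarwal and Matoušek 1995) can make pivots cheap when $d\le3$, but their cost per pivot is $n^{1-O(1/d)}$ in higher dimensions.

In this paper we show that the exact process can be computed in nearly linear time in every dimension. Under random sampling with fixed $d$, the expected cost is $O(n\log n)$, and this order cannot be improved by any comparison-based algorithm. With growing $d$, the amortized cost per fit is $\mathrm{poly}(d)\log n$. We also give a bound that needs no statistical model, covers all quantiles including the extremes, and is polynomial in $d$. It is a smoothed analysis in the sense of Spielman and Teng (2004). We know of no earlier nearly linear bound for the exact process in general dimension.

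Several ingredients have precedents. Setting aside observations far from the current fit is the idea behind the preprocessing of Portnoy and Koenker (1997). Our nested lists are a multiscale form of the neighbor lists of Verlet (1967), and they are related to kinetic data structures (Basch, Guibas and Hershberger 1999). Conditioning on residual signs goes back to the density formula of Koenker and Bassett (1978). Bounding a number of pivots by a total length divided by a typical edge length follows Kelner and Spielman (2006) and Dadush and Huiberts (2020). Li and Singer (2018) and Sharma (2026) give smoothed bounds for the number of pieces of the Lasso path. Existing shadow bounds do not apply here, because the box constraints of the quantile-regression program are not perturbed.

All bounds count arithmetic operations, square roots and comparisons on real numbers. We do not study rounding error, and we report no simulations. The results concern computation and make no new claim about the size of any test.

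Section 2 describes the algorithm and Section 3 bounds its expected running time. Section 4 treats the variance estimator. Appendix A states the assumptions and Appendix B contains the proofs.

## 2 The New Algorithm

Let $X$ be the design matrix, assumed to have rank $d$, and let $\bar x$ be the mean of its rows. We assume *general position*: for every $b$, the vectors $x_i$ with $r_i(b)=0$ are linearly independent. This holds almost surely in all the models below.

A vector $b$ minimizes $R_\alpha$ if and only if there is $a\in[0,1]^n$ with

$$X^\top a=(1-\alpha)n\bar x,\qquad a_i=1\ \text{ if } r_i(b)>0,\qquad a_i=0\ \text{ if } r_i(b)<0. \tag{1}$$

The $a_i$ are the regression rank scores. A *basis* is a set $H$ of $d$ observations with $X_H$ invertible. Its *vertex* is $b_H=X_H^{-1}y_H$, and its basic scores are

$$a_H(\alpha)=X_H^{-\top}\Big\{(1-\alpha)n\bar x+e-\sum_{i:\,r_i(b_H)>0}x_i\Big\}. \tag{2}$$

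Here $e=(\epsilon,\dots,\epsilon^d)^\top$, with $\epsilon>0$ infinitesimal, is the usual lexicographic device for breaking ties. It amounts to adding $e^\top b$ to the objective. The rows of $X_H^{-\top}$ are linearly independent, so at each level at most one basic score lies in $\{0,1\}$, and no basic score does so identically. We set $\epsilon=0$ in the output.

The parametric simplex method starts from the optimal basis at one level and raises $\alpha$ until some basic score $a_j$ reaches $0$ or $1$. It then moves $b$ along a unit vector $v$. This vector keeps the other basic residuals at zero and makes $r_j$ negative if $a_j=0$, or positive if $a_j=1$. The move stops when another residual reaches zero, and that observation replaces $j$. Lower levels are handled by symmetry.

Over a range $\mathcal A$ of levels, the moves trace a polygonal *path*. Let $K$ be the number of its vertices and $L$ its Euclidean length. With $X_H^{-1}$ and the sum in (2) kept up to date, a pivot costs $O(d^2)$, apart from the search for the first residual to reach zero. We change only this search.

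Let $J=\lceil\log_2n\rceil$, and let $s$ be the distance traveled so far along the path. Keep lists $\{1,\dots,n\}=A_0\supseteq A_1\supseteq\dots\supseteq A_J$, and proceed as follows.

1. Whenever $s$ is a multiple of $2^{-J}$, including at the start, take in increasing order each $j\in\{1,\dots,J\}$ for which $s$ is a multiple of $2^{-j}$. At the current point $b$, set
$$A_j=\{i\in A_{j-1}:|r_i(b)|\le2^{-j}\|x_i\|\}.$$
2. Search $A_J$ alone for the first residual to reach zero along $v$. If this happens no later than the next multiple of $2^{-J}$, move there and pivot. Otherwise move to that multiple.

As a safeguard, we alternate the operations of this procedure with those of the classical one and stop when either finishes. The algorithm is deterministic and has no tuning parameter. For each basis it reports the vertex, its interval of levels and the affine functions (2). It therefore also delivers all the rank scores.

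Let $T$ be the number of operations used after the initial basis is supplied. Let $\Theta\ge1$ be the smallest number such that

$$\#\{i:|r_i(b)|\le2^{-j}\|x_i\|\}\le\Theta\,(2^{-j}n+\log n)\qquad\text{for all } b\text{ and }1\le j\le J.$$

**Theorem 1.** *For every data set in general position, the algorithm computes the exact process on $\mathcal A$, and*

$$T\le Cd\,\min\{\Theta\,(n+K+nL)\log n,\ \ n(K+d)\},$$

*where $C$ is an absolute constant.*

## 3 Nearly Linear Running Time

We first consider independent and identically distributed (iid) data and a compact range $\mathcal A=[\alpha_1,\alpha_2]\subset(0,1)$. Assumption 1 in Appendix A has three requirements:

- the regressors are bounded by $B$ and have second-moment matrix at least $\lambda I$;
- the conditional density of the response is at most $\bar f$;
- that density is at least $\underline f$ within distance $\delta$ of the population fits.

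It requires neither smoothness nor linear conditional quantiles. Put $\gamma=\lambda\min(\alpha_1,1-\alpha_2)/(8B)$.

**Theorem 2.** *Suppose that Assumption 1 holds.*

*(a) If $n/\log n$ exceeds a fixed polynomial in $d$, $B$ and the reciprocals of $\lambda,\underline f,\delta,\alpha_1,1-\alpha_2$, then*

$$\mathbb ET\le Cd\,(d+\bar fB)\Big\{n+\Big(1+\frac1{\underline f\gamma}\Big)\mathbb EK\Big\}\log n,$$

*where $C$ is an absolute constant.*

*(b) If $d$ and the constants of Assumption 1 are fixed, then $\mathbb EK=O(n)$. The whole process on $\mathcal A$, including the initial fit, is computed in expected time $O(n\log n)$.*

*(c) In the setting of (b), every algorithm that determines the sequence of bases by successive comparisons of real-valued functions of the data needs an expected $\Omega(n\log n)$ comparisons.*

Part (a) replaces the factor $n$ in the cost of a pivot by $\log n$, at a price polynomial in $d$. It leaves open how $\mathbb EK$ depends on $d$, and it excludes the tails. The next result has neither limitation. In Assumption 2, an adversary chooses $n$ points $(z_i,y_i)$ in the unit ball, and each coordinate is then perturbed by independent $N(0,\sigma^2)$ noise. The original points may have ties, gaps, collinear regressors and any relation between $z$ and $y$.

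**Theorem 3.** *Suppose that Assumption 2 holds and that $\mathcal A=(0,1)$. Starting from the optimal basis at any one level,*

$$\mathbb EK\le C\,n\,d^{3/2}\sigma^{-3}(\log n)^{1/2},\qquad \mathbb ET\le C\,n\,d^{5/2}(d+\sigma^{-1})\,\sigma^{-3}(\log n)^{3/2},$$

*where $C$ is an absolute constant.*

The main step is Lemma 3 below. It shows that the slopes cannot move far unless the fitted value at the centroid also moves. That fitted value is monotone in $\alpha$ and bounded, so the expected length of the path has a bound that does not grow with $n$.

## 4 Variance Estimation Without Simulation

Let $\kappa$ be a kernel, $h>0$ a bandwidth and $\alpha\in\mathcal A$. As $m\to\infty$, the estimator of Escanciano and Goh (2019) becomes

$$\hat G(\alpha)=\frac1n\sum_{i=1}^n\hat f_i\,x_ix_i^\top,\qquad \hat f_i=\frac1h\int_{\mathcal A}\kappa\Big(\frac{x_i^\top\{\hat\beta(u)-\hat\beta(\alpha)\}}h\Big)du.$$

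This version has no simulation error. Once the process is known, each $\hat f_i$ is a sum of $K$ terms, so direct evaluation would again take quadratic time. That cost can also be avoided.

**Theorem 4.** *Suppose that Assumption 3 holds and that $d$ is fixed. Let $\kappa$ be a polynomial on $[-1/2,1/2]$ and zero elsewhere, as is the Epanechnikov kernel. Then, for any bandwidth, $\hat G(\alpha)$ can be computed exactly from the data in $O_p(n\log^{2d}n)$ operations.*

The Wald statistics built from $\hat G(\alpha)$ are then available at the same cost.

## Appendix A: Assumptions

**Assumption 1.** The pairs $(x_i,y_i)$ are iid copies of $(x,y)$, with $\|x\|\le B$ and $\mathbb Exx^\top\succeq\lambda I$. The response has a conditional density $f(\cdot|x)\le\bar f$. For each $\alpha\in\mathcal A=[\alpha_1,\alpha_2]$, where $0<\alpha_1<\alpha_2<1$, there is $\beta(\alpha)$ such that

$$\mathbb E[x(1\{y\le x^\top\beta(\alpha)\}-\alpha)]=0,\qquad f(t|x)\ge\underline f>0\ \text{ whenever }|t-x^\top\beta(\alpha)|\le\delta.$$

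On the exponentially unlikely event that $X$ has rank less than $d$, we set $K=T=0$.

**Assumption 2.** The points $(z_i,y_i)$ are independent and $N(m_i,\sigma^2I_d)$, with arbitrary means satisfying $\|m_i\|\le1$. Also $d\ge2$, $0<\sigma\le(d\log n)^{-1/2}$ and $n\ge C_1d\log n$, where $C_1$ is a large absolute constant.

Larger noise reduces to this case by rescaling $(z_i,y_i)$, which does not change the bases.

**Assumption 3.** Assumption 1 holds, and $\Pr[y\le x^\top\beta(u)\mid x]=u$ for each $u\in\mathcal A$. The density $f(t|x)$ is uniformly continuous in $t$, uniformly in $x$.

## Appendix B: Proofs

The constants $c,C>0$ may change from line to line. They are absolute unless we say that $d$ is fixed. We use two standard facts about a class of functions bounded by one whose subgraphs have Vapnik–Chervonenkis dimension $O(d)$.

- **(V1)** For independent observations, the largest deviation of an average from its expectation exceeds $t\in(0,1)$ with probability at most $(Cn/t)^{Cd}e^{-nt^2/C}$.
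- **(V2)** Let the observations be iid and let $d$ be fixed. With probability tending to one, the deviation is at most $C\{(\mathbb Eg^2\log n/n)^{1/2}+\log n/n\}$ simultaneously for all differences $g$ of two members of the class. This is Talagrand's inequality applied on dyadic ranges of $\mathbb Eg^2$; see Giné and Guillou (2001).

### B.1 Proof of Theorem 1

We first recall why the pivots are correct. Every point of an edge satisfies the perturbed version of (1), with the same $a$ and $\alpha$. Differentiating (2) in $\alpha$ gives

$$\dot a_j\,x_j^\top v=-n\bar x^\top v$$

for the leaving observation $j$. By the choice of $v$, the factors on the left have opposite signs. Hence $\bar x^\top v>0$. The same identity in the new basis shows that the entering score moves into $(0,1)$, so the level increases strictly between pivots.

Between pivots all basic scores lie in $(0,1)$, so the perturbed minimizer is unique. The method therefore visits exactly those $H$ for which $a_H(\alpha)\in[0,1]^d$ at some $\alpha\in\mathcal A$. Letting $\epsilon\to0$, each visited vertex, and each edge, minimizes $R_\alpha$ at some level in $\mathcal A$.

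We claim that the list $A_j$ built at $s=k2^{-j}$ contains every observation whose residual vanishes on the stretch $k2^{-j}\le s\le(k+1)2^{-j}$ of the path. Such an observation is in $A_{j-1}$ by induction, because this stretch lies inside the current stretch of order $j-1$. Its residual at the start of the stretch is at most $2^{-j}\|x_i\|$ in absolute value, so it is kept. Searching $A_J$ thus gives the same pivots as searching all observations.

There are at most $K+2^JL+1$ searches, each costing $O(d\,\Theta\log n)$. List $j$ is rebuilt at most $2^jL+1$ times, each time at cost $O(d\,\Theta(2^{-j}n+\log n))$. The remaining work is $O(nd+d^3+d^2K)$. Since $d$ residuals vanish at a vertex, $d\le\Theta(1+\log n)$. Summing these costs gives the first bound. The second is the cost of the classical method. ∎

Since $K\le n^d$, we always have $T\le Cn^{d+2}$. Events of probability at most $n^{-d-2}$ therefore contribute $O(1)$ to $\mathbb ET$ and to $\mathbb EK$.

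### B.2 Two lemmas

**Lemma 1.** *Suppose that $\|x_i\|\le B$ and that, given $X$, the $y_i$ are independent with densities at most $\phi$. Then $\Theta\le C(d+\phi B)$ with conditional probability at least $1-n^{-d-3}$.*

*Proof.* Fix $\rho=2^{-j}$, and consider the observations satisfying $|r_i(b)|\le\rho\|x_i\|$ at some given $b$. These inequalities define a nonempty polyhedron. A minimal face of it is an affine subspace given by at most $d$ equations $r_k=\pm\rho\|x_k\|$.

The point of least norm in this face satisfies all the inequalities, and it depends only on $X$ and those $y_k$. There are at most $(2n+1)^d$ such candidate points. For each of them, the number of other observations satisfying the inequality is conditionally a sum of independent Bernoulli variables with mean at most $2\phi Bn\rho$. It exceeds $t\ge12\phi Bn\rho$ with probability at most $2^{-t}$. Take $t=12\phi Bn\rho+Cd\log n$, and sum over the candidates and over $j$. ∎

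For a basis $H$ and $i\notin H$, let $\omega_i$ be the sign of $r_i(b_H)$. Let $\mathcal F_H$ be generated by $X$, $y_H$ and these signs. Define

$$w_i(v)=(\omega_ix_i^\top v)_+ .$$

This is the speed at which residual $i$ approaches zero when the fit leaves $b_H$ in direction $v$.

**Lemma 2.** *Suppose that, given $X$, the $y_i$ are independent with densities $f_i$. The event that $H$ is visited, its interval of levels and its outgoing direction $v_H$ are $\mathcal F_H$-measurable. Given $\mathcal F_H$, the variables $|r_i(b_H)|$, $i\notin H$, are independent, with densities on $u>0$ proportional to $f_i(x_i^\top b_H+\omega_iu)$. The outgoing edge has length*

$$\ell_H=\min_{i\notin H}|r_i(b_H)|/w_i(v_H).$$

*Proof.* Formula (2) involves only $X$ and the signs. Given $X$ and $y_H$, the vertex is fixed, and the signs restrict each remaining $y_i$ separately to a half-line. The formula for $\ell_H$ is the stopping rule of the pivot. ∎

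### B.3 Proof of Theorem 2

*Step 1: a good event.* Put $\eta=\delta/(4B)$. The vector

$$\psi_n(b,\alpha)=n^{-1}\sum_ix_i(1\{y_i\le x_i^\top b\}-\alpha)$$

is a subgradient of $R_\alpha/n$. Its expectation $\psi$ satisfies $v^\top\psi(\beta(\alpha)+\eta v,\alpha)\ge\underline f\lambda\eta$ for every unit vector $v$. If $\sup\|\psi_n-\psi\|<\underline f\lambda\eta$, convexity forces every minimizer of $R_\alpha$ to lie within $\eta$ of $\beta(\alpha)$.

Let $\mathcal G$ be the event that

- this conclusion holds for all $\alpha\in\mathcal A$;
- $X^\top X\succeq n\lambda I/2$;
- $\Theta\le C(d+\bar fB)$.

By (V1), Hoeffding's inequality and Lemma 1, $\Pr(\mathcal G^c)\le n^{-d-2}$ under the condition on $n$.

Call $H$ *regular* if $X^\top X\succeq n\lambda I/2$ and $\|b_H-\beta(\alpha)\|\le\eta$ for some $\alpha\in\mathcal A$. This property is $\mathcal F_H$-measurable, and on $\mathcal G$ every visited basis has it. For regular $H$, the conditional densities in Lemma 2 are at least $\underline f$ on $[0,\delta/2]$ and at most $2\bar f/(\underline f\delta)$ everywhere.

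*Step 2: many residuals approach zero in every direction.* Let $H$ be regular and visited. Take $a$ and $\alpha$ from (1), and put $s_i=a_i-(1-\alpha)$. Then $\sum_is_ix_i=0$ and $|s_i|\le1$. For $i\notin H$ we have $s_i=\omega_i|s_i|$ and $|s_i|\ge\underline\alpha:=\min(\alpha_1,1-\alpha_2)$.

Let $v$ be a unit vector. Using $\omega_ix_i^\top v=2w_i(v)-|x_i^\top v|$, we obtain

$$2\sum_{i\notin H}|s_i|w_i(v)=\sum_{i\notin H}|s_i||x_i^\top v|-\sum_{j\in H}s_jx_j^\top v\ \ge\ \underline\alpha\,\|Xv\|_1-2dB .$$

Also $\|Xv\|_1\ge\|Xv\|^2/B\ge n\lambda/(2B)$. For $n\ge dB/\gamma$ it follows that

$$\sum_{i\notin H}w_i(v)\ge\gamma n\qquad\text{for all unit }v. \tag{3}$$

*Step 3: proof of (a).* For regular visited $H$ and $u\le2\eta$, Lemma 2 and (3) give

$$\Pr(\ell_H>u\mid\mathcal F_H)\le\prod_{i\notin H}\{1-\underline f\,u\,w_i(v_H)\}\le e^{-\underline f\gamma nu}.$$

Hence $\mathbb E[\min(\ell_H,2\eta)\mid\mathcal F_H]\le1/(\underline f\gamma n)$. On $\mathcal G$ every edge has length at most $2\eta$, since its endpoints are minimizers at a common level. Summing over $H$ gives

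$$\mathbb E[L\,1_{\mathcal G}]\le\mathbb EK/(\underline f\gamma n).$$

Theorem 1 now yields (a).

*Step 4: the number of vertices.* For the rest of this proof, $d$ and the constants of Assumption 1 are fixed. Fix $\alpha_0\in\mathcal A$. Let $K_0$ count the vertices that minimize $R_\alpha$ for some $\alpha\in[\alpha_0,\alpha_0+1/n]$. We show that $\mathbb EK_0\le C$, uniformly in $\alpha_0$. This implies $\mathbb EK\le Cn$.

There is a unique perturbed optimal basis at $\alpha_0$, and the event that it equals $H$ lies in $\mathcal F_H$. Irregular bases contribute at most $n^d\Pr(\mathcal G^c)$ in total. So we condition on $\mathcal F_H$, with $H$ regular and optimal at $\alpha_0$, and write $r_i=r_i(b_H)$.

Suppose that $b_H+\Delta$ minimizes $R_\alpha$ for some $\alpha$ in the window. Since $R_\alpha-R_{\alpha_0}=(\alpha-\alpha_0)\sum_ir_i(\cdot)$,

$$R_{\alpha_0}(b_H+\Delta)-R_{\alpha_0}(b_H)\le(\alpha-\alpha_0)n\bar x^\top\Delta\le B\|\Delta\|.$$

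Take the $s_i$ of Step 2 at level $\alpha_0$. Because $\sum_is_ix_i=0$, the left side equals

$$\sum_i\{\rho_{\alpha_0}(r_i-x_i^\top\Delta)-s_i(r_i-x_i^\top\Delta)\}.$$

Every term is nonnegative. Keeping only the nonbasic terms gives

$$W(\Delta):=\sum_{i\notin H}(\omega_ix_i^\top\Delta-|r_i|)_+\le B\|\Delta\|.$$

Let $Z$ be the largest value of $n\|\Delta\|$ among these minimizers. The function $W$ is convex and $W(0)=0$. Hence $Z\ge u>0$ implies $W(uv/n)\le Bu/n$ for some unit vector $v$.

Fix a finite $\gamma/(8B)$-net of the unit sphere, and let $v_0$ be the net point nearest to $v$. Each $i$ such that

$$w_i(v_0)\ge\gamma/2\quad\text{and}\quad|r_i|\le\gamma u/(8n) \tag{4}$$

contributes at least $\gamma u/(4n)$ to $W(uv/n)$. So at most $4B/\gamma$ observations satisfy (4).

For each fixed $v_0$, however, (3) shows that at least $\gamma n/(2B)$ observations satisfy the first inequality in (4). Let $u\le u^*:=\lfloor4\delta n/\gamma\rfloor$. Then the number satisfying both inequalities is a sum of conditionally independent Bernoulli variables with mean at least $cu$. A Chernoff bound and a union bound over the net give

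$$\Pr(Z\ge u\mid\mathcal F_H)\le Ce^{-cu},\qquad 0\le u\le u^*.$$

Let $N_u=\#\{i\notin H:|r_i|\le Bu/n\}$. At most $(N_u+d)^d$ vertices lie within $u/n$ of $b_H$. The count $N_u$ is a sum of conditionally independent Bernoulli variables with mean at most $Cu$. Thus $\mathbb E[(N_u+d)^{2d}\mid\mathcal F_H]\le Cu^{2d}$ for $u\ge1$. By the Cauchy–Schwarz inequality,

$$\mathbb E[K_0\mid\mathcal F_H]\le\sum_{u=1}^{u^*}\mathbb E[(N_u+d)^d1\{Z\ge u-1\}\mid\mathcal F_H]+Cn^de^{-cu^*}\le C.$$

*Step 5: proof of (b).* By (a) and Step 4, $\mathbb ET=O(n\log n)$. It remains to find the initial basis.

For fixed $d$, the algorithm of Zemel (1984) solves $d$-dimensional multiple-choice linear programs in $O(n)$ operations. Equivalently, it minimizes a linear function plus a sum of maxima of $O(n)$ affine functions on $\mathbb R^d$. It therefore finds a minimizer of $R_{\alpha_1}$, and at most $d$ line searches lead from there to a minimizing vertex.

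Ordinary simplex pivots for the perturbed objective then stay among the minimizers of $R_{\alpha_1}$ and never repeat a vertex. Each costs $O(n)$, and their expected number is $O(1)$ by Step 4.

*Step 6: proof of (c).* Condition on $X$ having full rank. The first coordinate of (1) shows that at most $\alpha_1n+d$ residuals are nonpositive at the first vertex. It also shows that at least $\alpha_2n-d$ residuals are negative at the last vertex. So at least $k=\lfloor(\alpha_2-\alpha_1)n\rfloor-2d$ observations change sign, and each of them must enter a basis.

Relabeling the observations relabels the sequence of bases in the same way. By exchangeability, the first $k$ distinct entering labels form a uniformly distributed ordered $k$-tuple. Its entropy is at least $\log k!\ge cn\log n$. A decision tree with three outcomes per comparison must have expected depth at least this entropy divided by $\log3$. ∎

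### B.4 Proof of Theorem 3

Put $p=d-1$, and split $b=(b_0,b_1)$ into intercept and slopes. We take $e=0$, since the proof of Lemma 3 shows that almost surely there are no ties.

Let $\Gamma$ be the whole path. By Section B.1, $t=\bar x^\top b$ increases strictly along $\Gamma$, so we use $t$ as a parameter. Comparing a minimizer $b$ with the constant fit $\min_iy_i$ gives

$$\alpha n(\bar y-t)\le R_\alpha(b)\le\alpha n(\bar y-\min_iy_i). \tag{5}$$

So $t\ge\min_iy_i$, and by symmetry $t\le\max_iy_i$. Therefore

$$\mathbb E\int_\Gamma dt\le2+2\sigma\sqrt{2\log n}\le C. \tag{6}$$

**Lemma 3.** *For $M>0$, let $\Gamma_M=\Gamma\cap\{\|b\|\le M\}$. Then*

$$\mathbb E\int_{\Gamma_M}\Big\|\frac{db_1}{dt}\Big\|^2dt\le\frac{12p^2(1+M^2)}{\sigma^2}\,\mathbb E\int_{\Gamma_M}dt .$$

*Proof.* We prove the inequality separately for each possible edge.

*Indexing the edges.* Partition the observations into $I,S,S'$ with $|I|=p$. Consider the segment on which the residuals are zero on $I$, positive on $S$ and negative on $S'$.

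For $a\in\mathbb R^I$, let $\tilde a\in\mathbb R^n$ equal $a$ on $I$, one on $S$ and zero on $S'$. Let $s=s(a)$ be $\tilde a$ minus its average. By (1), the segment consists of minimizers exactly when

$$\Phi_a(z):=\sum_is_iz_i=\sum_i\tilde a_i(z_i-\bar z)=0$$

for some $a\in[0,1]^p$. The level is then one minus the average of $\tilde a$.

This linear equation in $a$ has determinant $D=\det(z_j-\bar z)_{j\in I}$, which is almost surely nonzero. Call its solution $a^*(z)$. If $S$ or $S'$ is empty, the solution corresponds to level $1$ or $0$. We may therefore fix $k\in S$ and $l\in S'$. Note that $s_k-s_l=1$.

Define $\nu=(\nu_0,\nu_1)$ by $\nu^\top\xi=\det(\xi,(x_j)_{j\in I})$ for $\xi\in\mathbb R^d$. Then $\nu^\top x_j=0$ for $j\in I$, and $\nu^\top\bar x=D$. Consequently

$$\frac{db}{dt}=\frac\nu D,\qquad D=\nu_1^\top(\bar z-z_j)\quad(j\in I). \tag{7}$$

Subtracting columns in the determinant shows that $\nu_1$ depends only on the differences among the $z_j$, $j\in I$.

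For a function $g(z)\ge0$, let $Q(g)$ be the expectation of $g(z)\int dt$, where the integral runs over the part of this segment that lies in $\Gamma_M$. We must compare $Q(\|\nu_1\|^2/D^2)$ with $Q(1)$.

*First change of variables.* Fix $z$, and let $r\in\mathbb R^n$ have $r_I=0$. The linear map $(b,r)\mapsto(y,t)=(Xb+r,\bar x^\top b)$ has Jacobian $|D|$. Let $\pi(z,y)$ be the joint density of the data. Then

$$Q(g)=\int_{\|b\|\le M}\int_{r_S>0,\,r_{S'}<0}\int g(z)\,|D|\,1\{a^*(z)\in[0,1]^p\}\,\pi(z,Xb+r)\,dz\,dr\,db .$$

For fixed $(b,r)$, the function $z\mapsto\pi(z,Xb+r)$ is proportional to a density. Under this density the $z_i$ are independent Gaussian vectors with the common covariance

$$\Sigma=\sigma^2(I_p+b_1b_1^\top)^{-1}\succeq\frac{\sigma^2}{1+M^2}I_p .$$

Write $\mathbb E_{b,r}$ for expectation under this law.

*Second change of variables.* Use as coordinates $u=z_k-z_l$ and $z^\circ$, where $z^\circ$ collects $z_k+z_l$ and all the other $z_i$. Then $D$ depends only on $z^\circ$, and $\Phi_a=u/2+\Psi_a(z^\circ)$ with $\partial\Psi_a/\partial a_j=z_j-\bar z$.

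For fixed $z^\circ$, the relation $a=a^*(z)$ is thus the affine substitution $u=-2\Psi_a(z^\circ)$, with Jacobian $2^p|D|$. In particular $a^*$ has a density. It almost surely avoids the boundary of the cube, and together with $D\ne0$ this excludes ties. The substitution gives

$$Q(g)=\int\mathbb E_{b,r}\big[g\,D^2\mid\Phi_a=0\big]\,\mu(db,dr,da). \tag{8}$$

The nonnegative measure $\mu$ includes the normalizing constant of the Gaussian law and the density of $\Phi_a$ at zero. It does not depend on $g$.

*A free Gaussian direction.* Fix $(b,r,a)$, and put $\theta=-\sum_{j\in I}s_j$, so that $|\theta|\le p$. Let $q\in\mathbb R^n$ equal one on $I$, $\theta$ at $k$, $-\theta$ at $l$, and zero elsewhere. Then

$$q^\top s=0,\qquad\|q\|^2\le3p^2,\qquad n^{-1}\textstyle\sum_iq_i=p/n\le1/2 .$$

Write $z_i=z_i^\perp+q_i\zeta$, where $\zeta=\sum_iq_iz_i/\|q\|^2$. The $z_i$ are independent Gaussian vectors with a common covariance. Hence $\zeta$ is independent of $z^\perp$ and has covariance $\Sigma/\|q\|^2$.

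The vector $\Phi_a$ is a function of $z^\perp$, because $q^\top s=0$. So is $\nu_1$, because $q$ is constant on $I$. By (7), $D$ equals a function of $z^\perp$ plus $(p/n-1)\nu_1^\top\zeta$. Therefore

$$\mathbb E_{b,r}[D^2\mid z^\perp]\ge\frac{\nu_1^\top\Sigma\nu_1}{4\|q\|^2}\ge\frac{\sigma^2\|\nu_1\|^2}{12p^2(1+M^2)} .$$

Average this inequality given $\Phi_a=0$, and insert it in (8). The result is

$$Q(\|\nu_1\|^2/D^2)\le12p^2(1+M^2)\sigma^{-2}Q(1).$$

Summing over $(I,S,S')$ proves the lemma. ∎

*A good event.* Put $\Lambda=\sqrt{d\log n}$. Let $\mathcal G$ be the event that the following three statements hold.

1. Every perturbation has norm at most $C_0\Lambda\sigma$, where $C_0$ is a large absolute constant. Hence $\|x_i\|,|y_i|\le B$ for an absolute constant $B$.
2. $\|Xb\|_1\ge n\sigma\|b\|/32$ for all $b$.
3. $\Theta\le C(d+1/\sigma)$.

The first statement holds with high probability by Gaussian concentration, and the third by Lemma 1. For the second, let $\|b\|=1$. If $\|b_1\|\ge1/4$, then $x_i^\top b$ has standard deviation at least $\sigma/4$. Otherwise its mean exceeds $0.7$ in absolute value. In both cases $\Pr(|x_i^\top b|\ge\sigma/8)\ge1/2$. By (V1), with high probability at least $n/4$ of these events occur for every unit $b$. For large $C_0$ and $C_1$, these bounds give $\Pr(\mathcal G^c)\le n^{-d-2}$.

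For $\alpha\le1/2$ we have $\rho_\alpha(u)\ge\alpha|u|$. So on $\mathcal G$, (5) gives $\sum_i|r_i(b)|\le2nB$ for every minimizer $b$. The case $\alpha\ge1/2$ is symmetric. By the second statement, on $\mathcal G$ the path lies in the ball of radius $M=96B/\sigma$.

*Length.* Let $L^*$ be the length of $\Gamma_{M+1}$ multiplied by $1\{\max_i\|x_i\|\le B\}$. Then $L^*=L$ on $\mathcal G$. Since $db_0/dt=1-\bar z^\top db_1/dt$, Lemma 3, (6) and the Cauchy–Schwarz inequality give

$$\mathbb EL^*\le CdM/\sigma\le Cd/\sigma^2. \tag{9}$$

*Number of vertices.* Call $H$ *tame* if $\max_i\|x_i\|\le B$, $\|b_H\|\le M$, and

$$c_i:=\omega_i(x_i^\top b_H-\mathbb Ey_i)/\sigma\le C_0\Lambda\qquad\text{for all }i\notin H .$$

This property is $\mathcal F_H$-measurable. On $\mathcal G$ every visited basis is tame, because $\omega_ix_i^\top b_H<\omega_iy_i$.

Given $\mathcal F_H$, the variable $|r_i(b_H)|/\sigma$ is distributed as the excess over $c_i$ of a standard normal variable conditioned to exceed $c_i$. Its density is at most $1+\max(c_i,0)$. So for tame $H$, Lemma 2 gives

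$$\Pr(\ell_H\le u\mid\mathcal F_H)\le Cn\Lambda u/\sigma .$$

This is at most $1/2$ for $u=u_0:=c\sigma/(n\Lambda)\le1$. The first $\min(\ell_H,1)$ units of the edge leaving a tame basis are counted in $L^*$. Hence $\mathbb EL^*$ is at least $u_0/2$ times the expected number of tame visited bases other than the last. By (9),

$$\mathbb EK\le2\,\mathbb EL^*/u_0+1+n^d\Pr(\mathcal G^c)\le Cn\Lambda d/\sigma^3 .$$

Finally, apply Theorem 1 to the two runs, upward and downward from the initial level. This gives

$$\mathbb ET\le Cd\,(d+1/\sigma)(n+\mathbb EK+n\,\mathbb EL^*)\log n,$$

which is the stated bound. ∎

### B.5 Proof of Theorem 4

Here $d$ is fixed. We first show that the fitted quantiles increase at a definite rate on all but very small scales, in the spirit of Neocleous and Portnoy (2008).

Put $\tau_n=\log^2n/n$ and $G(u)=\mathbb E[f(x^\top\beta(u)|x)xx^\top]\succeq\underline f\lambda I$. Differentiating the quantile restriction gives

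$$x^\top\dot\beta(u)=1/f(x^\top\beta(u)|x)\ge1/\bar f,\qquad G(u)\dot\beta(u)=\mathbb Ex .$$

Let $b$ and $b+\Delta$ be minimizers at levels $u$ and $u'\in[u,u+\tau_n]$. Step 1 of Section B.3, with arbitrarily small $\eta$, shows that both are within $o_p(1)$ of $\beta(u)$, uniformly in the levels. By (1),

$$\frac1n\sum_ix_i\big(1\{y_i\le x_i^\top(b+\Delta)\}-1\{y_i\le x_i^\top b\}\big)=(u'-u)\bar x+O(1/n).$$

The summands have second moments $O(\|\Delta\|)$. By (V2) and the continuity of $f$, the left side equals $G(u)\Delta+o_p(\|\Delta\|+\tau_n)$. Hence, uniformly,

$$\Delta=(u'-u)\dot\beta(u)+o_p(\tau_n).$$

Now chain steps of length $\tau_n$. With probability tending to one, for all $i$ and all $u\le u'$ in $\mathcal A$,

$$\|\hat\beta(u')-\hat\beta(u)\|\le C(u'-u+\tau_n),\qquad x_i^\top\{\hat\beta(u')-\hat\beta(u)\}\ge c(u'-u)-C\tau_n. \tag{10}$$

Compute the process using Theorem 2. Bisect $\mathcal A$ repeatedly until the intervals have length at most $\tau_n$. For each interval in this tree, store the smallest axis-parallel box containing the values of $\hat\beta$ on it. Also store the integrals over the interval of all monomials in $\hat\beta(u)$, up to the degree of $\kappa$. This takes $O(n+K)$ operations.

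To evaluate $\hat f_i$, descend the tree and compare each box with the slab

$$\{b:|x_i^\top(b-\hat\beta(\alpha))|\le h/2\}.$$

A box outside the slab contributes zero. A box inside the slab contributes a linear combination of the stored integrals. Otherwise pass to the two children or, at a leaf, sum over its vertices directly. The result is always exact.

By (10), the box of an interval of length $\ell\ge\tau_n/2$ has diameter $O(\ell)$. Again by (10), only $O(1)$ boxes in each generation meet the boundary of the slab. The vertices of a leaf lie in a ball of radius $O(\tau_n)$. By Lemma 1, $O(\log^2n)$ of the hyperplanes $\{r_k=0\}$ meet that ball, so the leaf has $O(\log^{2d}n)$ vertices. Thus, with probability tending to one, every $\hat f_i$ costs $O(\log^{2d}n)$ operations. ∎
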